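\documentclass[prd,preprint,amsfonts]{revtex4}
\usepackage{amsmath}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Lowering a charge into a Kerr-Newman black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charge that is lowered toward a black hole and then dropped must not shrink the horizon. Eling and Bekenstein found numerically that near extremality this depends on backreaction, which they described by a test-field self-force and, for a magnetic hole, by a model of the hole's spin-up. We solve the coupled Einstein-Maxwell perturbation equations for a charge $q$ on the axis of any nonextremal dyonic Kerr-Newman black hole. We obtain its energy through order $q^2$, in closed form and at any distance. At the horizon the self-energy equals the lower bound that Mackewicz and Wald deduced from the second law. We then prove that for a body of rest mass $m$, released at proper distance $\ell_0$ and not held back by Coulomb repulsion, the energy balance respects the area theorem whenever $m\ge q^2/2\ell_0+2q^2/b$, where $4\pi b^2$ is the horizon area. Neither coefficient can be lowered. For the magnetic Reissner-Nordstr\"om hole the spin-up energy at the horizon is half the earlier estimate, and both it and the self-force are needed to protect the theorem.
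\end{abstract}
\maketitle

\section{Introduction}

Hawking's area theorem~\cite{Hawking} forbids classical matter of positive energy to shrink a black hole horizon, and it underlies the generalized second law (GSL)~\cite{GSL}. Its proof is global and gives no account of the forces at work in a given process. \textit{Gedanken} experiments supply that account. The most demanding ones bring a body to rest close to the horizon before releasing it, so that almost none of its rest energy reaches the hole. For a charge $q$ the outcome is then decided by terms of order $q^2$ in the energy, as Bekenstein and Mayo~\cite{BM}, Hod~\cite{Hod} and Linet~\cite{Linet99} recognized.

Prompted by Davies' proposal that the GSL limits the fine structure constant~\cite{Davies}, Eling and Bekenstein (EB)~\cite{EB} carried such experiments to nearly extremal Kerr and magnetic Reissner-Nordstr\"om (RN) holes. Their numerical survey indicated that the area theorem is saved by the electric self-force in the first case and by the spin-up of the hole in the second. Sorce and Wald~\cite{SW} later derived a general second order inequality, and showed from the known self-force that a charge can be added to a Kerr hole reversibly at this order. Mackewicz and Wald~\cite{MW} took up the Kerr-Newman hole, for which the self-force was not known. By assuming the second law they obtained a lower bound on the self-energy at the horizon, and noted that the bound is exact if the process is reversible. Here we calculate that energy from the field equations, at every distance and with magnetic charge allowed.

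In Sec.~\ref{sec:review} we review the EB argument and point out that, for a charged hole, it omits effects as large as those it keeps. Sec.~\ref{sec:lower} contains our two main results. The first is the energy of the suspended charge, Eqs.~(\ref{E}) and (\ref{W}). The second is the sharp bound (\ref{bound}) on the area change, which replaces the numerical survey by a proof valid for all Kerr-Newman holes. We then specialize to the holes considered by EB.

Sec.~\ref{sec:ep} applies the results to an elementary charge, and Sec.~\ref{sec:sum} summarizes them. The field equations are solved in Appendix~A, and Appendix~B tests the answer against an exact static solution. We use Gaussian units with $c=G=1$.

\section{Protection of the area theorem by backreaction?}
\label{sec:review}

\subsection{Eling and Bekenstein's argument}

EB lower a body of charge $q$ and rest mass $m$ along the axis of a hole of mass $M$ and rotation parameter $a$, and release it at $r=r_0$. They assign it the energy
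\beq
E_{\rm EB}=mN+\frac{Mq^2}{2(r_0^2+a^2)}+\frac{q^2P^2}{Mr_0^2}, \label{EEB}
\eeq
where $N$ is the redshift factor. The second term is the self-energy of a test Maxwell field~\cite{selfforce}. The third is present only for the RN hole of magnetic charge $P$. The field of the two charges carries angular momentum of magnitude $qP$, which passes to the hole during the lowering~\cite{spinup}. The rotating magnetic hole then has an electric dipole moment that repels the body.

EB evaluated the area change on a grid of parameters, with the radius $R$ of the body restricted by $q^2/m<R\ll M$. They found no decrease. For the RN hole they concluded that the third term is essential, and found no evidence that the second is needed.

\subsection{Critique}

Near a charged hole the body's field is not a test field. Its cross term with the background field gives a stress tensor of order $q$. The metric therefore changes at order $q$, and this changes the potential at the body at order $q$ again. Near extremality the resulting energy is of order $q^2/M$, like the terms in \Eq{EEB}. The spin-up is one part of this response. Moreover, the last term of \Eq{EEB} treats an induced dipole as if it were permanent.

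These points matter because the area change is a difference of terms of order $q^2/M$, divided by a surface gravity that tends to zero. A finite error in any coefficient eventually dominates it.

The coupled problem has been formulated for general electrovacuum backgrounds~\cite{coupled}. For an electric charge near a nonrotating electric hole it has been solved perturbatively~\cite{BGR} and exactly~\cite{Manko}, and Krtou\v{s} and Zelnikov~\cite{KZ} extracted a Schwarzschild self-force from the exact solution. Those static solutions cover neither a rotating hole nor the magnetic one of EB.

\section{Lowering a classical charge into a Kerr-Newman black hole}
\label{sec:lower}

\subsection{Setup}

The hole has mass $M$, angular momentum $J=Ma$ and complex charge $e=Q+iP$, with $\sigma=(M^2-a^2-|e|^2)^{1/2}>0$. We write $r_\pm=M\pm\sigma$ and $b^2=r_+^2+a^2$. The area is $A=4\pi b^2$ and the surface gravity is $\kappa=\sigma/b^2$. On the north axis we define
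\beq
\zeta=r-ia,\quad \Sigma=|\zeta|^2,\quad N^2=\frac{(r-r_+)(r-r_-)}{\Sigma},\quad \Phi_E+i\Phi_M=\frac{e}{\zeta}.
\eeq
Here $\Phi_E=-A_t$ and $\Phi_M$ are the electric and magnetic potentials. The proper distance from the horizon obeys $d\ell=dr/N$. Labels $+$ and $0$ denote values at the horizon and at the body. We take the body's charge to be electric. Since $Q$ and $P$ are arbitrary, a duality rotation gives the magnetic and dyonic cases.

We work under the following conditions.
\begin{enumerate}
\item The body is a rigid, nonspinning, uniformly charged spherical shell of proper radius $R\ll\ell_0,b$. Its rest mass $m$ includes the Coulomb energy $q^2/2R$. Terms that vanish with $R$ are dropped.
\item We expand in $q$ at fixed $R$ and fixed background, and count $m$ as $O(q^2)$. This is the regime in which the theorem is at risk. Near extremality the expansion assumes $q\ll\sigma$.
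\item The lowering is adiabatic, so $A$, $Q$, $P$ and the horizon angular momentum $J$, including its electromagnetic part, stay fixed. The body has canonical angular momentum $qA_\phi=-qP$, so the total is $J-qP$.
\item As in Ref.~\cite{EB}, radiation to infinity after the release is neglected.
\end{enumerate}

The body rests on an ideal strut along the axis, a conical defect with compressive force $F$ and energy $-F$ per unit length. The area of the strut's world sheet per unit Killing time is its thermodynamic length $\lambda=\int N\,d\ell$. In the background $\lambda=r_0-r_+$, and we adopt this as the invariant definition of $r_0$ in the perturbed spacetime.

The body and strut enter the action through $-m\int d\tau+q\int A_\mu dx^\mu+F\times(\text{world sheet area})$. Since the action is stationary on solutions, its derivative with respect to each coefficient is the integral which that coefficient multiplies. Under condition 3 this gives the first law
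\beq
dM_{\rm ADM}=N\,dm+\Phi_{\rm b}\,dq-\lambda\,dF, \label{firstlaw}
\eeq
where $\Phi_{\rm b}$ is the mean of $-A_t$ over the shell, with the shell's own Coulomb part assigned to $m$. This is the usual law for systems with struts~\cite{struts}, with the body in place of one horizon. Magnetic charge adds no term because it is not varied.

Removing the strut's energy $-F\lambda$, we define the energy $E$ of the suspended body by $M+E=M_{\rm ADM}+F\lambda$. Then
\beq
dE=N\,dm+\Phi_{\rm b}\,dq+F\,d\lambda . \label{dE}
\eeq
Thus $E$ changes during the lowering by exactly the work done through the support. To find it through order $q^2$ we need $\Phi_{\rm b}$ only through order $q$.

If the background exerts a Lorentz force, $F$ is of order $q$ and the gravity of the strut contributes to $E$ at order $q^2$. Our formula then refers to this support and this definition of $r_0$. For the Schwarzschild, Kerr and magnetic RN holes $\Phi_E$ vanishes, $F$ is of order $q^2$, and neither choice matters.

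\subsection{The energy and the change in area}

In Appendix~A we solve the linearized Einstein-Maxwell equations and find $\Phi_{\rm b}=\Phi_E(r_0)+qW(r_0)$, with $W$ given below. Integrating \Eq{dE} at fixed $\lambda$ gives our first result,
\beq
E=mN(r_0)+q\Phi_E(r_0)+\tfrac12q^2W(r_0), \label{E}
\eeq
\beq
W(r)=\frac{M}{\Sigma}+\frac{2|e|^2(r-r_+)}{\Sigma^2}+\frac1M\left[\im\frac{e\,\zeta_+}{\zeta^2}\right]^2 . \label{W}
\eeq
The first term of $W$ is the known test-field result~\cite{selfforce}. The other two come from the gravitational response.

After the drop the hole has mass $M+E$, electric charge $Q+q$ and angular momentum $J-qP$. Let $E_{\rm rev}$ be the value of $E$ that would leave its area unchanged. We find it from the mass formula~\cite{CR}
\beq
M^2=\frac{(b^2+|e|^2)^2+4J^2}{4b^2}.
\eeq
At fixed $b$ the right side grows by $2Mq\Phi_{E+}+q^2(b^2+3|e|^2)/2b^2+O(q^3)$. Using $\Phi_{E+}^2+\Phi_{M+}^2=|e|^2/b^2$ and $b^2+|e|^2=2Mr_+$, we get
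\beq
E_{\rm rev}=q\Phi_{E+}+\frac{q^2}{2}\left(\frac{r_+}{b^2}+\frac{\Phi_{M+}^2}{M}\right).
\eeq
On the other hand, \Eq{W} gives
\beq
W_+=\frac{M}{b^2}+\frac{\Phi_{M+}^2}{M},\qquad \Phi_{M+}=\frac{Pr_++Qa}{b^2}. \label{Wplus}
\eeq
The two expressions in $q^2$ differ only by $(r_+-M)/b^2=\kappa$. The area change has the sign of $E-E_{\rm rev}$, and to leading order
\beq
\frac{\kappa\,\delta A}{8\pi}=mN+q(\Phi_E-\Phi_{E+})-\frac{q^2}{2}\,g,\qquad g\equiv\kappa+W_+-W, \label{dA}
\eeq
with all functions evaluated at $r_0$.

For $P=0$ the horizon self-energy is
\beq
\tfrac12q^2W_+=\frac{q^2(M^2b^2+a^2Q^2)}{2Mb^4}.
\eeq
This is the right side of the Mackewicz-Wald inequality, Eq.~(59) of Ref.~\cite{MW}. We have not assumed the second law, so this shows that their bound is attained. In their terminology, charge can be added to a Kerr-Newman hole reversibly at second order.

Near the horizon $N\to\kappa\ell_0$ and $g\to\kappa$. Apart from the first order Coulomb term, which vanishes as $\ell_0^2$, every hole therefore gives
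\beq
\delta A\to8\pi\left(m\ell_0-\tfrac12q^2\right). \label{universal}
\eeq
This is the form found for neutral and test-field backgrounds in Refs.~\cite{BM,Hod,Linet99}.

\subsection{A sharp bound for all holes}

We now prove that for every nonextremal hole and every $r>r_+$,
\beq
g\le N\left(\frac1\ell+\frac4b\right). \label{gbound}
\eeq
We bound the two parts of $g$ separately.

Put $u=2Mr-|e|^2$, so that $1-N^2=u/\Sigma$. Differentiation gives
\beq
\frac{dN}{d\ell}=\frac12\frac{dN^2}{dr}=(1-N^2)^2\,\frac{1}{4M}\left(1-\frac{4J^2+|e|^4}{u^2}\right).
\eeq
The factor multiplying $(1-N^2)^2$ equals $\kappa$ at the horizon and does not decrease outward. Hence $dN/d\ell\ge\kappa(1-N)^2$. Integrating, $N/(1-N)\ge\kappa\ell$, or
\beq
\kappa\le N\left(1/\ell+\kappa\right). \label{step1}
\eeq

Next put $\theta=\zeta_+/\zeta$, $p=|\theta|\le1$ and $t=|1-\theta|=(r-r_+)/\sqrt\Sigma$. Then $1-p\le t\le N$. With $\Phi_+=e/\zeta_+$,
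\beq
W_+-W=\frac{M(1-p^2)}{b^2}+\frac{(\im\Phi_+)^2-(\im\Phi_+\theta^2)^2}{M}-\frac{2|e|^2tp^3}{b^3}.
\eeq
Factoring the difference of squares bounds it by $|\Phi_+|^2|1-\theta^4|$, which is at most $|e|^2t(1+p+p^2+p^3)/b^2$. Therefore
\beq
W_+-W\le\frac{t}{b^2}\left[M(1+p)+\frac{|e|^2}{M}(1+p+p^2+p^3)-\frac{2|e|^2p^3}{b}\right].
\eeq
Since $b\ge M$, the $p$ derivative of the bracket is at least $M+|e|^2(1+2p-3p^2)/M>0$. So the bracket is largest at $p=1$. There, using $|e|\le M$, it is at most $6M-2M^2/b\le2M+2b$. Thus
\beq
W_+-W\le2N(M+b)/b^2. \label{step2}
\eeq
Adding (\ref{step1}) and (\ref{step2}), and using $\sigma+2M\le2b$, proves (\ref{gbound}).

If $q(\Phi_E-\Phi_{E+})$ is negative at first order, a body with $m=O(q^2)$ lacks the energy to reach the horizon. In every other case Eqs.~(\ref{dA}) and (\ref{gbound}) give our second result,
\beq
\delta A\ \ge\ \frac{8\pi N}{\kappa}\left(m-\frac{q^2}{2\ell_0}-\frac{2q^2}{b}\right). \label{bound}
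\eeq
The coefficient of $q^2/\ell_0$ cannot be lowered because of \Eq{universal}. The next subsection shows that the coefficient of $q^2/b$ cannot be lowered either.

The bracket in (\ref{bound}) is positive whenever $m>q^2/R$, $R\le\ell_0$ and $R\le b/4$. This covers the bodies that EB admitted. In fact a nonnegative bare mass, $m\ge q^2/2R$, is enough to make it nonnegative once $1/R\ge1/\ell_0+4/b$, which condition 1 guarantees.

\subsection{The magnetic Reissner-Nordstr\"om black hole}

For $a=Q=0$ we have $r_+r_-=P^2$, and \Eq{E} becomes
\beq
E=mN+\frac{Mq^2}{2r_0^2}+\frac{q^2P^2}{r_0^3}-\frac{q^2P^4}{2Mr_0^4}. \label{Emag}
\eeq
The last two terms replace the dipole term of \Eq{EEB}. Their sum falls off as $r_0^{-3}$ rather than $r_0^{-2}$. At the horizon it equals $q^2P^2/2Mr_+^2$, half the EB value, as one expects of an induced interaction.

Now let $\sigma\to0$ at fixed $\ell_0$. In this limit
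\beq
r_0-M=\sigma\cosh(\ell_0/M),\quad N=(\sigma/M)\sinh(\ell_0/M),\quad W'(r_+)=-4/M^2,
\eeq
so that
\beq
\delta A=8\pi mM\sinh(\ell_0/M)-4\pi q^2\left[4\cosh(\ell_0/M)-3\right]. \label{throat}
\eeq
For large $\ell_0/M$ this is negative if $m<2q^2/M$. Since $b\to M$, the second coefficient in (\ref{bound}) is optimal.

We can also decide which effects are needed. Deleting the self-force term from \Eq{Emag} lowers $\delta A$ in the throat by $4\pi q^2M/\sigma$ to leading order. Deleting the last two terms lowers it by $4\pi q^2P^2/M\sigma$. Both amounts diverge at extremality, while \Eq{throat} stays finite. Hence either omission produces a violation for any given $q^2/m$ and $\ell_0$, once the hole is close enough to extremality. The self-force seemed dispensable in Ref.~\cite{EB} because at extremality the dipole term used there equals the sum of the two correct horizon values.

\subsection{The Kerr black hole}

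For $e=0$ the gravitational terms vanish and $W=M/\Sigma$. This confirms the energy that EB used. In the extremal limit at fixed $\ell_0$ we have $b^2=2M^2$, $r_0-M=\sigma\cosh(\ell_0/b)$, $N=(\sigma/b)\sinh(\ell_0/b)$ and $W'(r_+)=-1/b^2$. Thus
\beq
\delta A=8\pi mb\sinh(\ell_0/b)-4\pi q^2\cosh(\ell_0/b).
\eeq
Omitting the self-force again subtracts the divergent amount $4\pi q^2M/\sigma$. This accounts for the violations that EB found numerically when they left it out.

\section{The case of an elementary charge}
\label{sec:ep}

EB also applied the classical energy to a particle with $q^2=\alpha\hbar$, released no closer than its Compton length $\lambda_{\rm C}=\hbar/m$. For Schwarzschild they found an apparent violation when $\alpha\gtrsim2$, and they expected a threshold of order unity for their other holes.

Under the same extrapolation, (\ref{bound}) gives $\delta A\ge0$ whenever
\beq
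\alpha\le\frac{2}{1+4\lambda_{\rm C}/b}.
\eeq
Conversely, \Eq{universal} is negative at $\ell_0=\lambda_{\rm C}$ when $\alpha>2$. For large holes the apparent threshold is therefore exactly 2, whatever their spin and charges. It is the value at which the Coulomb energy outside radius $\lambda_{\rm C}$ equals the whole rest mass.

This does not establish a bound on $\alpha$, since a particle of that size and charge is not described by our classical model. We have not calculated the quantum buoyancy~\cite{UW} that EB proposed as the remedy.

\section{Summary and discussion}
\label{sec:sum}

We have found the energy of a charge suspended on the axis of a dyonic Kerr-Newman hole through order $q^2$, including the gravitational response to its field. At the horizon the self-energy falls short of the reversible value by $\kappa q^2/2$ for every hole, so the Mackewicz-Wald bound for a charge is an equality. At finite distance the shortfall obeys the sharp inequality (\ref{gbound}), and the rest energy of any small body with nonnegative bare mass makes it up. This proves the main conclusion of EB, extends it to all Kerr-Newman holes, and corrects their account of the magnetic case.

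The calculation is perturbative in $q$ and confined to the axis. Like that of EB, it concerns the energy balance with radiation losses left out. We have not treated spinning bodies, for which Ref.~\cite{MW} gives a further bound. Derivatives of our solutions with respect to the source position may be of use for that problem.

\section*{Appendix A: Calculation of the self-energy in Kerr-Newman geometry}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\textit{Field equations.} We write the metric as
\beq
ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\left[\exp(2\gamma)(d\rho^2+dz^2)+\rho^2d\phi^2\right].
\eeq
The Ernst potentials $\mathcal E$ and $\Phi$, with $\re\Phi=-A_t$ and $f=\re\mathcal E+|\Phi|^2$, obey~\cite{Ernst}
\beq
f\nabla^2X=(\nabla\mathcal E+2\bar\Phi\nabla\Phi)\cdot\nabla X,\qquad X=\mathcal E,\Phi,
\eeq
where $\nabla$ is the flat three-dimensional gradient. These equations are covariant under projective changes of basis for the vector $v=(1,\Phi,\mathcal E)$, with Hermitian norm $|v_2|^2+\re\bar v_1v_3$~\cite{Kinnersley}.

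The vectors $(1,0,1)$, $(M,e,-M)$ and $(\bar e,M,-\bar e)$ are orthogonal, with norms $1$, $-\mu^2$ and $\mu^2$, where $\mu^2=M^2-|e|^2>0$. Taking $v$ proportional to their combination with coefficients $Z$, $1$, $h$ gives
\beq
\mathcal E=\frac{Z-M-\bar eh}{Z+M+\bar eh},\qquad\Phi=\frac{e+Mh}{Z+M+\bar eh}, \label{subst}
\eeq
and the field equations become
\beq
(|Z|^2-\mu^2+\mu^2|h|^2)\nabla^2X=2(\bar Z\nabla Z+\mu^2\bar h\nabla h)\cdot\nabla X,\qquad X=Z,h.
\eeq

Introduce $x$ and $y$ by $z=xy$ and $\rho^2=\Delta s$, with $\Delta=x^2-\sigma^2$ and $s=1-y^2$. In the background, $x=r-M$ and $y$ is the cosine of the polar angle. With $S=x^2-\sigma^2y^2$ define
\begin{align}
\mathcal L&=S\nabla^2=\partial_x\Delta\partial_x+\partial_ys\,\partial_y,\nonumber\\
(X_1,X_2)&=S\,\nabla X_1\cdot\nabla X_2=\Delta\,\partial_xX_1\partial_xX_2+s\,\partial_yX_1\partial_yX_2 .
\end{align}
The Kerr-Newman solution is $Z=x-iay$, $h=0$. It satisfies $\mathcal LZ=2\bar Z$ and $(Z,Z)=D$, where $D=|Z|^2-\mu^2=\Delta-a^2s$. From now on $Z$ denotes this background and $Y$ its perturbation. The linearized equations decouple:
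\begin{align}
D\mathcal Lh&=2\bar Z\,(Z,h),\label{heq}\\
\mathcal K[Y]\equiv D\mathcal LY-4\bar Z\,(Z,Y)+2\bar Z^2Y&=-2\mu^2\bar Y.\label{Yeq}
\end{align}

\textit{A particular solution.} Put the body at $x=x_0$, $y=1$, and define
\begin{gather}
\xi=xy-x_0,\qquad\varrho^2=\rho^2+\xi^2,\qquad G=\Delta y-iaxs,\nonumber\\
L=xx_0-\sigma^2y+ia(x-x_0y),\qquad H=L/\varrho .
\end{gather}
Multiplying out the polynomials gives
\beq
|L|^2=\mu^2\varrho^2+\Delta_0D,\qquad G=\bar L+\xi\bar Z,\qquad G^2+\rho^2\bar Z^2=DS. \label{poly}
\eeq
The first derivatives are
\begin{gather}
\varrho\,\partial_x\varrho=x-x_0y,\qquad \varrho\,\partial_y\varrho=\sigma^2y-xx_0,\nonumber\\
\varrho^3\partial_xH=\Delta_0(ias-\xi),\qquad \varrho^3\partial_yH=\Delta_0(\Delta+ia\xi).
\end{gather}
From these we obtain
\begin{gather}
\mathcal L\varrho=\frac{2S}{\varrho},\qquad (Z,\varrho)=\bar Z\varrho+\xi\bar H,\qquad (\varrho,H)=-\frac{\Delta_0G}{\varrho^2},\nonumber\\
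\mathcal LH=-\frac{2\Delta_0\xi\bar Z}{\varrho^3},\qquad (Z,H)=-\frac{\Delta_0\xi D}{\varrho^3},\qquad (H,H)=\frac{\Delta_0^2D}{\varrho^4}.
\end{gather}
The second line shows that $H$ solves \Eq{heq}. Using (\ref{poly}) we also find
\begin{align}
\mathcal K[\varrho]&=2(DS-\bar Z^2\varrho^2-2\xi\bar Z\bar L)/\varrho=2\varrho\bar H^2,\nonumber\\
\mathcal K[\varrho H^2]&=H^2\mathcal K[\varrho]+4DH(\varrho,H)+2\varrho D(H,H)-4\varrho H\bar Z(Z,H)\nonumber\\
&=2\varrho\left(|H|^2-\Delta_0D/\varrho^2\right)^2=2\mu^4\varrho .
\end{align}
Hence, for any complex constants $c_1$ and $c_2$,
\beq
h=c_1H,\qquad Y=c_2\varrho H^2-\bar c_2\mu^2\varrho \label{sol}
\eeq
solve Eqs.~(\ref{heq}) and (\ref{Yeq}). These fields have the form of infinitesimal Kinnersley-Chitre transformations~\cite{Kinnersley}. For $e=0$ the first is the singular part of L\'eaut\'e's potential~\cite{potentials}.

\textit{The source.} We choose
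\beq
c_1=\frac{q(M\bar Z_0+\mu^2)}{\mu^2\bar\zeta_0^2},\qquad c_2=\frac{w}{\mu^2},\qquad w\equiv\frac{q\bar e}{\bar\zeta_0^2}.
\eeq
Near the body $H\simeq\Delta_0/\varrho$, so $Y\simeq c_2\Delta_0^2/\varrho$ and $Y+\bar eh\simeq c_2\Delta_0\bar Z_0\zeta_0/\varrho$. Inserting these in \Eq{subst} gives
\beq
\delta\Phi=qN_0^2/\varrho+O(1),\qquad \delta\mathcal E+2\bar\Phi\,\delta\Phi=O(1). \label{pole}
\eeq
The proper distance from the body is $\varrho/N_0$. So this is the field of an electric charge $q$ with no first order mass, NUT charge, magnetic charge or higher moment.

The quadrature for $\gamma$ contains the electromagnetic term $\partial_z\gamma=-2\rho f^{-1}\re(\partial_\rho\Phi\,\partial_z\bar\Phi)$. With (\ref{pole}) it gives $\delta\gamma=2q\Phi_E'(\xi/\varrho-1)$ near the body. Thus $\delta\gamma=-4q\Phi_E'$ on the segment between hole and body. The strut force is $F=[\exp(-\gamma)-1]/4$, so $F=q\Phi_E'=-\re w$, as force balance requires. We write $w=-F+iI$.

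\textit{The horizon.} The perturbations (\ref{sol}) are smooth for $x\ge\sigma$, except at the body. At the poles of the horizon $H=\pm Z$, so $\bar ZY$ is imaginary and $\delta f=0$ there. The poles therefore stay at $z=\pm\sigma$.

On the axis above the body $\varrho=Z-Z_0$ and $L=\bar Z_0\varrho+\Delta_0$. There $\mathcal E$ and $\Phi$ are ratios of quadratic polynomials in $z$. Such axis data determine the exact two-soliton solution of Ref.~\cite{RMM}, in which the segment between the two real branch points is a Killing horizon. Our field is the first order term of that solution.

We may still add a variation of the Kerr-Newman-NUT solution. On the north axis this solution is
\beq
\mathcal E=\frac{z-ia-\mathcal M}{z-ia+\mathcal M},\qquad \Phi=\frac{e}{z-ia+\mathcal M},
\eeq
with complex $\mathcal M$ and $\sigma^2=|\mathcal M|^2-|e|^2-a^2$. We denote its variations by dots. By the linearized uniqueness theorem~\cite{Robinson} there is no further regular perturbation.

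\textit{Fixing the hole.} On the outer axis expand
\beq
\frac{1-\mathcal E}{1+\mathcal E}=\frac{m_0}{z}+\frac{m_1}{z^2}+\dots,\qquad\frac{2\Phi}{1+\mathcal E}=\frac{e_0}{z}+\dots .
\eeq
Here $m_0$ is the ADM mass plus $i$ times the NUT charge, and $e_0$ is the total complex charge. For real $m_0$, $\im m_1$ is the total angular momentum~\cite{HP}. With $\epsilon=c_2\bar Z_0^2-\bar c_2\mu^2$, the solution (\ref{sol}) behaves as
\beq
h=c_1\bar Z_0+c_1\Delta_0/z+O(z^{-2}),\qquad Y=\epsilon(Z-Z_0)+2c_2\bar Z_0\Delta_0+O(z^{-1}).
\eeq
It therefore contributes
\begin{align}
\delta m_0&=\bar ec_1\bar Z_0-\epsilon M=w\bar Z_0+M\bar w,\nonumber\\
\delta e_0&=Mc_1\bar Z_0-\epsilon e=q\bar Z_0/\bar\zeta_0+e\bar w,\\
\delta m_1&=ia\,\delta m_0+\bar ec_1\Delta_0-M(2c_2\bar Z_0\Delta_0-\epsilon Z_0)\nonumber\\
&=ia\,\delta m_0+w\Delta_0+2iM\im(w\bar Z_0).\nonumber
\end{align}

By \Eq{firstlaw}, holding $A$, $J$, $Q$ and $P$ fixed with no NUT charge requires
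\begin{gather}
\delta m_0+\dot{\mathcal M}=q\Phi_E-F\lambda,\qquad\delta e_0+\dot e=q,\nonumber\\
\im\delta m_1+a\re\dot{\mathcal M}+M\dot a=-qP .
\end{gather}
Since $q\Phi_E=\re(w\bar\zeta_0)$ and $-qP=\im(w\bar\zeta_0^2)$, the solution is
\begin{gather}
\dot{\mathcal M}=-F\lambda+i\left[aF-(r_0-2M)I\right],\qquad\dot e=qM/\bar\zeta_0-e\bar w,\nonumber\\
M\dot a=ar_-F+(M^2+\sigma^2)I .
\end{gather}
For Schwarzschild, $\dot e$ is Linet's correction to Copson's potential~\cite{potentials}. From $\sigma\dot\sigma=M\re\dot{\mathcal M}-\re(\bar e\dot e)-a\dot a$ we then get
\beq
\dot\sigma=(r_++a^2/M)F-a\sigma I/M. \label{sigmadot}
\eeq

\textit{The potential at the body.} The part of $\delta\Phi$ due to (\ref{sol}) is a smooth function divided by $\varrho$, plus $O(\varrho)$. Its leading term gives the Coulomb energy contained in $mN$. Its $O(1)$ terms, including those from converting $\varrho$ to proper distance, are odd in $\xi$ and average to zero over the shell. The finite potential thus comes from the dotted variation alone:
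\begin{align}
q\,\delta\Phi_E&=\re\left[q\dot e/\zeta_0-\bar w(\dot{\mathcal M}-i\dot a)\right]\nonumber\\
&=\frac{q^2M}{\Sigma_0}-(r_0+\lambda)F^2+\left(2\lambda+\frac{r_+^2}{M}\right)I^2-a\left(2+\frac\sigma M\right)FI .
\end{align}

This holds at fixed Weyl position $x_0$, whereas \Eq{dE} calls for fixed $\lambda$. In the perturbed metric $\lambda=(1-4F)(x_0-\sigma-\dot\sigma)$. To keep $\lambda$ fixed we must increase $x_0$ by $\dot\sigma+4F\lambda$, which adds $F(\dot\sigma+4F\lambda)$ to $q\,\delta\Phi_E$. The sum is
\beq
q(\Phi_{\rm b}-\Phi_E)=\frac{q^2M}{\Sigma_0}+2\lambda(F^2+I^2)+\frac{(r_+I-aF)^2}{M}.
\eeq
Now $F^2+I^2=q^2|e|^2/\Sigma_0^2$ and $r_+I-aF=\im(w\bar\zeta_+)$. The right side is therefore $q^2W(r_0)$, with $W$ given by \Eq{W}.

\section*{Appendix B: Does the result agree with the exact static solution?}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

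For $a=P=0$ we can test \Eq{E} against the double RN solution. Let $M_1$ and $M_2$ be the Komar masses of hole and body, $\sigma_1$ and $\sigma_2$ their rod half-lengths, and $d$ the Weyl distance between their centers. Put $\tilde r=d+M_1+M_2$ and $\nu=(M_2Q-M_1q)/\tilde r$. The exact force and area are~\cite{Manko,KZ}
\beq
F=\frac{M_1M_2-(Q-\nu)(q+\nu)}{d^2-(M_1+M_2)^2+(Q+q)^2},\qquad
A=4\pi\frac{[\tilde r(M_1+\sigma_1)-Q(Q+q)]^2}{(d+\sigma_1)^2-\sigma_2^2}. \label{exact}
\eeq

Take $m=0$ and write $F_1=-qQ/r_0^2$. To first order, Appendix~A gives
\beq
\sigma_1=\sigma+F_1r_+,\quad d=\sigma_1+(1+4F_1)\lambda,\quad M_1=M-F_1\lambda,\quad\tilde r=r_0+2F_1\lambda .
\eeq
Then $\tilde r(M_1+\sigma_1)-Q(Q+q)=r_+(d+\sigma_1)$ to this order, and $\sigma_2^2=O(q^2)$. So $A=4\pi r_+^2$, as intended.

For a body of zero rest mass the Smarr relation gives $M_2=q\Phi_{\rm b}$. By \Eq{W} this is $qQ/\tilde r+q^2M/r_0^2+O(q^3)$. With $\tilde f=1-2M_1/\tilde r+Q^2/\tilde r^2$, the numerator of $F$ in (\ref{exact}) becomes $-qQ\tilde f+q^2N_0^2(Q^2/r_0^2-M/r_0)$, and the denominator becomes $\tilde r^2\tilde f+O(q^2)$. Hence
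\beq
F=-\frac{qQ}{r_0^2}+q^2\left(-\frac{M}{r_0^3}+\frac{Q^2}{r_0^4}-\frac{4Q^2\lambda}{r_0^5}\right)+O(q^3).
\eeq
This equals $dE/dr_0$ computed from \Eq{E}. The test is independent, because Appendix~A never used the second order force. For $Q=0$ we recover the standard Schwarzschild self-force. The different expression in Ref.~\cite{KZ} is what (\ref{exact}) gives if the $q^2$ term in $M_2$ is omitted.

\end{document}
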